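\documentclass[11pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\twotwo}{\mathbf{2}+\mathbf{2}}

\begin{document}
\title{The continuum limits of causal set dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the continuum limits of classical sequential growth dynamics, and we give a necessary and sufficient condition on the couplings for a limit to exist. Every such dynamics produces an $N$-element causal set that agrees with an explicit semiorder on all but an expected fraction $O(1/\log N)$ of pairs, and this rate cannot be improved. For transitive percolation we also find the coarse-grained probabilities at finite $N$, with an error that is a negative power of $N$.
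\end{abstract}

\section{Introduction}

The classical sequential growth models of Rideout and Sorkin \cite{RS1} build a causal set one element at a time, subject to discrete general covariance and Bell causality. A model is specified by a sequence of couplings $t_0,t_1,t_2,\dots$. The simplest, transitive percolation, depends on a single probability $p$. In \cite{RS2} the same authors coarse-grained $N$-element percolated causal sets by sampling $m$ elements at random. Their simulations indicated that, when $p$ is tuned suitably with $N$, the law of the sample converges for every $m$. They asked what happens for the other growth laws, and for the ``originary'' variant of percolation.

Brightwell and Georgiou \cite{BG} proved that the limit exists for percolation and that it is a semiorder. They showed further that every growth model differs from some semiorder on a vanishing proportion of pairs. Any continuum limit is therefore essentially a semiorder, and they gave examples of limits that occur. The general theory of such limits is due to Janson \cite{J1,J2}; see \cite{BL} for a survey. These results exclude Minkowski space of dimension two or more. Here we ask exactly which semiorders are reached, and how quickly.

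We prove three results.
\begin{itemize}
\item The expected proportion of exceptional pairs is $O(1/\log N)$, with an absolute constant and an explicit semiorder (Theorem~\ref{rate}). No better rate holds, even for a semiorder chosen after the causal set has been grown.
\item The continuum limits are precisely the orders on $(0,1)$ in which $s$ precedes $u$ when $\int_s^u g(v)\,dv/v>1$, for a nondecreasing function $g$ with values in $[0,\infty]$ (Theorem~\ref{class}). Some semiorders do not occur. If the couplings are not allowed to depend on $N$, only a one-parameter family remains.
\item For percolation, the joint law of the relations among any $m$ elements has an explicit form, up to an error $O(p^{1/17})$ (Theorem~\ref{joint}). This supplies all the logarithmic corrections to the continuum limit.
\end{itemize}

Several ingredients come from earlier work. The idea of weighing accumulated selection probabilities against $\log N$, and with it semiorders defined by an integral, goes back to \cite{BG}. Part (a) of Theorem~\ref{class} should be seen as a version of the convergence argument given there. For percolation, the future of one element was studied as a birth process by Simon, Crippa and Collenberg \cite{SCC} and by Pittel and Tungol \cite{PT}. Blanchard, Curien, Krause and Reisach \cite{BCKR} found the limiting probability that two elements are related in the critical window, which is the case $m=2$ of Theorem~\ref{joint} without the error estimate. To our knowledge the exact description of the set of limits, the optimal rate, and the joint law with its consequences are new. Our proofs do not use the theorems of these papers.

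Below we recall the dynamics and the coarse graining, compare the growing causal set with a semiorder, classify the limits, and then return to percolation.

\subsection{Definitions and conventions}

A finite causal set, or \emph{causet}, is a finite set with a strict partial order $\prec$. We write $\twotwo$ for two mutually unrelated 2-chains, and $\mathbf3+\mathbf1$ for a 3-chain together with an unrelated element. A \emph{semiorder} contains neither as an induced suborder. If intervals $[l_x,r_x]$ have both endpoints nondecreasing in $x$, then the relation $r_x<l_y$ is a semiorder \cite{Fish}.

For two orders on the same $N$ elements, $\dist$ denotes the fraction of the $\binom N2$ pairs on which they differ. Logarithms are natural, $\log_+=\max(\log,0)$, and an exponential variable always has mean 1.

\section{The dynamics of sequential growth}

Let $t_k\ge0$, with $t_0+t_1>0$, and put
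\[
Z(n)=\sum_{k=0}^n\binom nk t_k .
\]
The causet $C_N$ is generated as follows.
\begin{enumerate}
\item Take elements labeled $0,1,\dots,N-1$.
\item Independently for each $n\ge1$, choose $D_n\subseteq\{0,\dots,n-1\}$, giving the set $D$ probability $t_{|D|}/Z(n)$. Draw a \emph{bond} from each member of $D_n$ to $n$.
\item Put $x\prec y$ if a directed path of bonds leads from $x$ to $y$.
\end{enumerate}
The generic models of \cite{RS1} have $t_0>0$, and $t_0=0$ gives originary models. Transitive percolation is $t_k=(p/q)^k$ with $q=1-p$. In that case $Z(n)=q^{-n}$ and the bonds are independent. Originary percolation has the same couplings except that $t_0=0$.

For $n\ge1$ define
\[
W(n)=Z(n)-Z(n-1),\qquad p_n=\frac{W(n)}{Z(n)},\qquad \delta_n=np_n ,
\]
and let $W(0)=\delta_0=0$. The probability that $D_n$ avoids a given set of $k$ elements is
\begin{equation}\label{avoid}
\frac{Z(n-k)}{Z(n)}=\prod_{i=n-k+1}^n(1-p_i).
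\end{equation}
Thus $p_n$ is the probability that $D_n$ contains a given element, and $\delta_n=\E|D_n|$.

Both $Z(n)$ and $W(n)=\sum_{k\ge1}\binom{n-1}{k-1}t_k$ are nondecreasing. \emph{So is $\delta_n$.} Indeed, conditioned on $|D_{n+1}|\le n$, the law of $|D_{n+1}|$ is that of $|D_n|$ reweighted by the increasing function $k\mapsto(n+1)/(n+1-k)$. This reweighting cannot lower the mean, and the remaining value $n+1$ exceeds all the others.

The bonds of a path have different upper ends, so they are independent. Hence for $x<y$ with $Z(x)>0$,
\begin{equation}\label{paths}
\Prob(x\prec y)\le\E(\text{number of paths from $x$ to $y$})
=p_y\prod_{x<z<y}(1+p_z)\le\frac{W(y)}{Z(x)} .
\end{equation}

\section{Coarse graining}

The \emph{abundance} of an $m$-element causet $\xi$ in a larger one is the probability that a uniformly chosen $m$-element subset is ordered as $\xi$. Its mean over $C_N$ is written $f_m(\xi)$.

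A \emph{trajectory} is a choice of couplings for each $N$ in some infinite set of sizes. As in \cite{RS2}, a trajectory has a \emph{continuum limit} if every $f_m(\xi)$ converges as $N\to\infty$. Two limits are regarded as the same if all their coarse-grained probabilities agree.

A random sample of size $m$ contains a pair on which two orders differ with probability at most $\binom m2\dist$. The abundances in the two orders therefore differ by at most this amount. To find the continuum limits, it suffices to approximate $C_N$ in $\dist$.

\section{The large scale effective theory}

The bound (\ref{paths}) suggests an approximation. Let $S_N$ be the deterministic order on $\{0,\dots,N-1\}$ in which
\[
x\text{ precedes }y\quad\Longleftrightarrow\quad Z(x)<W(y).
\]
It is represented by the intervals $[W(x),Z(x)]$, so it is a semiorder.

\begin{theorem}\label{rate}
There is an absolute constant $C$ such that, for all couplings and all $N\ge2$,
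\[
\E\,\dist(C_N,S_N)\le\frac{C}{\log N}.
\]
\end{theorem}

\begin{proof}
We may assume that $N$ is large, and we may discard the pairs whose lower label is less than $\sqrt N$. Fix $x\ge\sqrt N$ and set
\[
\ell=1+\log(N/x),\qquad \Delta=\frac{\log N}{8\ell}\ge\frac18 .
\]
We show that the expected number of disagreements with lower label $x$ is $O(N\ell^2/\log N)$. This is enough, because $\sum_x\ell^2=O(N)$.

If $x<v<N$ and $\delta_v\le\Delta$, then $p_z\le\Delta/z\le1/2$ for $x<z\le v$. Consequently
\begin{equation}\label{slow}
\delta_v\le\Delta\quad\Longrightarrow\quad
\frac{Z(v)}{Z(x)}\le\exp\Big(\sum_{x<z\le v}\frac{2\Delta}{z}\Big)\le N^{1/4}.
\end{equation}
Let $y>x$ be the first label with $W(y)>Z(x)$, or $y=N$ if there is none below $N$. The disagreements are of two kinds. There are $a$ elements $z<y$ with $x\prec z$, and $b$ elements $z\ge y$ with $x\not\prec z$.

\emph{Early relations.} If $y=x+1$ then $a=0$. Otherwise put $v=y-1$. Summing (\ref{paths}) gives $\E a\le Z(v)/Z(x)$. If $\delta_v\le\Delta$, we apply (\ref{slow}). If $\delta_v>\Delta$, we use $W(v)\le Z(x)$ to get $Z(v)/Z(x)\le v/\delta_v$. In both cases $\E a\le N/\Delta$.

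\emph{Missing relations.} Assume $y<N$, since otherwise $b=0$, and write $\delta=\delta_y$. The definition of $y$ gives
\begin{equation}\label{cross}
Z(y)/Z(x)>y/\delta .
\end{equation}
Together with (\ref{slow}) this forces $\delta>\Delta$, for otherwise $y/\delta\ge8\sqrt N/\log N>N^{1/4}$.

At any stage after the birth of $x$, let $K$ count the elements $\succeq x$ and let $M$ count all the others. The pair $(M,K)$ starts at $(x,1)$, and by (\ref{avoid}) it is a Markov chain. From the state $(n,k)$ it makes a \emph{miss}, moving to $(n+1,k)$, with probability $Z(n)/Z(n+k)$. Otherwise it moves to $(n,k+1)$. The final value of $M$ is $M^*=y-1-a+b$, so
\begin{equation}\label{bbound}
b\le a+1+(M^*-y)_+ .
\end{equation}

If $M$ reaches $y$, let $\kappa$ be the value of $K$ at the first such moment. From then on, a miss with $K=k$ has probability at most $e^{-k\delta/N}$, by (\ref{avoid}) and the monotonicity of $\delta_n$. The conditional expectation of the number $M^*-y$ of further misses is therefore at most
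\begin{equation}\label{further}
\sum_{k\ge\kappa}\frac1{e^{k\delta/N}-1}\le\frac N\delta\Big(5+\log_+\frac N{\delta\kappa}\Big).
\end{equation}
Here we used $e^w-1\ge w$ for the terms with $k\le N/\delta$, and $e^w-1\ge w^2/2$ for the rest. If $\delta>\log^2N$, then (\ref{further}) is $O(N/\log N)$, as required. Suppose from now on that $\delta\le\log^2N$. We need a lower bound on $\kappa$.

Construct the chain from independent exponential variables $\omega_1,\omega_2,\dots$. A step from $(n,k)$ consumes an amount $\log(Z(n+k)/Z(n))$ of $\omega_k$, and it is a miss if $\omega_k$ is not thereby exhausted. By memorylessness this gives the correct transition probabilities. Since $\delta_n$ is nondecreasing and $n\ge x$, the amount consumed is at least
\[
\sum_{i=1}^kp_{n+i}\ge\frac{k\,\delta_{n+1}}{n+k}\ge p_{n+1}\frac{kx}{k+x}.
\]
So the sum of $p_{n+1}$ over the misses made while $K=k$ is at most $\omega_k(1/k+1/x)$. The misses that carry $M$ from $x$ to $y$ all have $K\le\kappa$, whence
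\begin{equation}\label{clock}
\sum_{x<z\le y}p_z\le\sum_{k\le\kappa}\omega_k\Big(\frac1k+\frac1x\Big).
\end{equation}
On the left, $p_z\le(\log^2N)/z$, so that $\sum p_z^2\le1$. Using $-\log(1-p_z)\le p_z+p_z^2$ and (\ref{cross}), we see that the left side is at least $\log(x/\delta)-1$. If $\kappa\le x$, the right side is at most $\log\kappa+\Xi$, where
\[
\Xi=1+\sup_j\Big|\sum_{k\le j}\frac{\omega_k-1}k\Big|+\frac1x\sum_{k\le x}\omega_k .
\]
Doob's $L^2$ inequality gives $\E\,\Xi<5$. Thus $\log(N/\delta\kappa)\le\ell+\Xi$ when $\kappa\le x$. When $\kappa>x$, the bound $\delta>1/8$ gives $\log(N/\delta\kappa)\le\ell+2$. Taking expectations in (\ref{further}), we obtain
\[
\E(M^*-y)_+=O(N\ell/\Delta)=O(N\ell^2/\log N),
\]
and (\ref{bbound}) completes the proof.
\end{proof}

In particular, every $f_m(\xi)$ lies within $O(m^2/\log N)$ of the abundance of $\xi$ in $S_N$. We show in Section~\ref{sharp} that the order $1/\log N$ in Theorem~\ref{rate} is attained.

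\section{The possible continuum limits}

\subsection{Trajectories of the couplings}

Let $\mathcal G$ be the set of nondecreasing functions $g:(0,1)\to[0,\infty]$. For $g\in\mathcal G$, define an order $P_g$ on $(0,1)$ by
\begin{equation}\label{Pg}
s\text{ precedes }u\quad\Longleftrightarrow\quad s<u\ \text{ and }\ I(s,u):=\int_s^ug(v)\,\frac{dv}v>1 .
\end{equation}
Its coarse-grained probabilities are obtained by sampling independent uniform points. Let $\psi_g(s)$ be the infimum of the points above $s$, or $1$ if there are none.

Along a trajectory, define the nondecreasing functions
\[
g_N(s)=\frac{\delta_{\lfloor sN\rfloor}}{\log N},\qquad
\psi_N(s)=\frac1N\min\Big(\{y:W(y)>Z(\lfloor sN\rfloor)\}\cup\{N\}\Big).
\]
Both are computed directly from the couplings.

\begin{theorem}\label{class}
\begin{enumerate}
\item[(a)] If $g_N\to g\in\mathcal G$ almost everywhere, then the abundances in $C_N$ converge in probability to those of $P_g$.
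\item[(b)] The continuum limits of sequential growth are exactly the orders $P_g$ with $g\in\mathcal G$. Each is reached by a trajectory with $t_0>0$.
\item[(c)] A trajectory has a continuum limit if and only if $\psi_N$ converges almost everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $0<s<u<1$, and put $x=\lfloor sN\rfloor$ and $y=\lfloor uN\rfloor$. We examine the ratio
\[
\frac{W(y)}{Z(x)}=p_y\prod_{x<z\le y}(1-p_z)^{-1}.
\]
Let $v_*=\inf\{v:g(v)=\infty\}$, with $v_*=1$ if $g$ is finite.

If $u>v_*$, then $I(s,u)=\infty$. Also $\delta_z/\log N\to\infty$ uniformly on a terminal segment of $(x,y]$ of length proportional to $N$. The product then exceeds every power of $N$, while $p_y\ge1/N$. So the ratio tends to infinity.

If $u<v_*$, then $\delta_z=O(\log N)$ for $z\le y$, and by dominated convergence the product is $N^{I(s,u)+o(1)}$. When $I(s,u)<1$, the ratio tends to zero, because $p_y=O(N^{-1}\log N)$. When $I(s,u)>1$, the function $g$ is positive somewhere below $u$. Then $p_y\ge1/N$ for large $N$, and the ratio tends to infinity.

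Since $g$ is nondecreasing, for each $s$ there is at most one $u$ with $I(s,u)=1$. Hence for almost every $(s,u)$, the relation of $x$ to $y$ in $S_N$ is eventually that of $s$ to $u$ in $P_g$. The abundances in $S_N$ therefore converge to those of $P_g$, and Theorem~\ref{rate} transfers this to $C_N$. We have also shown that $\psi_N\to\psi_g$ in $L^1$.

(b) By Helly's selection theorem, every trajectory has a subsequence along which $g_N$ converges to a member of $\mathcal G$. By (a), every continuum limit is some $P_g$.

For the converse, first let $g$ equal $\alpha_j$ on $(s_{j-1},s_j)$, where
\[
0=s_0<\dots<s_J=1,\qquad 0<\alpha_1<\dots<\alpha_J<\infty .
\]
Put $k_j=\lfloor\alpha_j\log N\rfloor$ and $n_j=\lfloor s_jN\rfloor$. For large $N$, choose
\[
t_0=t_{k_1}=1,\qquad t_{k_{j+1}}\binom{n_j}{k_{j+1}}=t_{k_j}\binom{n_j}{k_j}\quad(1\le j<J),
\]
and let the other couplings vanish. For $n=\lfloor sN\rfloor$ and $k=O(\log N)$ we have $\binom nk\sim n^k/k!$. Therefore
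\[
\frac{\Prob(|D_n|=k_{j+1})}{\Prob(|D_n|=k_j)}\sim\Big(\frac n{n_j}\Big)^{k_{j+1}-k_j},
\]
which tends to $0$ for $s<s_j$ and to $\infty$ for $s>s_j$. Also $\Prob(D_n=\emptyset)\to0$. So for $s\in(s_{j-1},s_j)$ we have $|D_n|=k_j$ with probability tending to 1. As $|D_n|=O(\log N)$ always, $g_N(s)\to\alpha_j$.

Such step functions are dense in $\mathcal G$ for the distance $\int_0^1|\arctan g-\arctan\tilde g|$. A diagonal choice therefore gives, for any $g\in\mathcal G$, a trajectory with $g_N\to g$ in this distance. For monotone functions this implies convergence almost everywhere, and (a) applies.

(c) If $\psi_N$ converges almost everywhere, then the abundances in $S_N$ converge, and so do the $f_m$.

For the converse, note that the coarse-grained probabilities of $P_g$ determine $\psi_g$ almost everywhere. (This is a case of Janson's uniqueness theorem \cite{J2}.) Indeed, a sample of $k+1$ points has a least element with probability $(k+1)\int_0^1(1-\psi_g)^k$. These moments determine the distribution of $\psi_g$, and hence the monotone function itself. If a continuum limit exists, all the subsequential limits of $g_N$ thus have the same $\psi_g$. By the proof of (a), $\psi_N$ converges to it in $L^1$, and so, by monotonicity, almost everywhere.
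\end{proof}

For percolation with $p\sim\log N/(cN)$ we have $\delta_n=np$ and $g(s)=s/c$. We recover the limit of \cite{BG}, in which $s$ precedes $u$ when $u-s>c$. For originary percolation, $\delta_n=np/(1-q^n)$, so the limit is the same.

The classification is strictly stronger than the statement that limits are semiorders. Monotonicity of $g$ gives $I(\rho s,\rho u)\ge I(s,u)$ for $1<\rho<1/u$, so every limit obeys
\[
\psi(\rho s)\le\rho\,\psi(s)\qquad\text{whenever }\rho>1\text{ and }\rho\,\psi(s)<1 .
\]
Consider the semiorder formed by two equal antichains, one wholly above the other. Its function $\psi$ equals $1/2$ on $(0,1/2)$ and $1$ on $(1/2,1)$. The inequality fails for $\rho=3/2$ and every $s\in(1/3,1/2)$. No choice of couplings has this semiorder as its limit.

\subsection{Couplings that do not run}

A trajectory changes the dynamics as $N$ grows. One can also ask for the large scale form of a single growing universe.

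\begin{corollary}
Let the couplings be independent of $N$, and let $N$ run through all the integers. A continuum limit exists if and only if $\delta_N/\log N$ tends to some $\alpha\in[0,\infty]$. In that limit, $s$ precedes $u$ when $s<\theta u$, where $\theta=e^{-1/\alpha}\in[0,1]$.
\end{corollary}

\begin{proof}
If $\delta_N/\log N\to\alpha$, then $g_N\to\alpha$ and Theorem~\ref{class}(a) applies. The limiting probability that two points are related, called the ordering fraction, is $\theta$.

Otherwise, choose $\alpha'<\alpha''$ strictly between the lower and upper limits of $\delta_N/\log N$. Along sizes with $\delta_N\le\alpha'\log N$, any subsequential limit $g$ is at most $\alpha'$. Its ordering fraction is at most $e^{-1/\alpha'}$.

Now take sizes $N_i\to\infty$ with $\delta_{N_i}\ge\alpha''\log N_i$, and fix an integer $A$. Along the sizes $AN_i$, any subsequential limit $g$ is at least $\alpha''$ on $(1/A,1)$. Its ordering fraction is at least $e^{-1/\alpha''}-2/A$. For large $A$ the two bounds show that $f_2$ does not converge.
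\end{proof}

Every $\alpha\in(0,\infty)$ occurs. For $t_k=k!\,e^{-k^2/2\alpha}$, the ratio of $\Prob(|D_n|=k+1)$ to $\Prob(|D_n|=k)$ is $(n-k)e^{-(2k+1)/2\alpha}$, which gives $\delta_n=\alpha\log n+O(1)$.

\section{The approach to the critical point}

We now specialize to transitive percolation with $p\to0$. In this section $\lambda=-\log q$, and implied constants may depend on the sample size $m$.

\subsection{Relations among finitely many elements}

For $x<y$ put $\sigma(x,y)=p\,q^{x-y}$. By (\ref{paths}), this bounds the expected number of paths from $x$ to $y$. Fix \emph{marked} elements $x_1<\dots<x_m$, and write $\sigma_{ij}=\sigma(x_i,x_j)$. Let $A_i$, $B_j$ and $E_{ij}$ be independent exponential variables.

\begin{theorem}\label{joint}
Uniformly in the choice of marked elements, the total variation distance between the laws of
\[
\big(\mathbf 1[x_i\prec x_j]\big)_{i<j}\qquad\text{and}\qquad\big(\mathbf 1[\sigma_{ij}A_iB_j>E_{ij}]\big)_{i<j}
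\]
is $O(p^{1/17})$.
\end{theorem}

\begin{proof}
We may take $p$ small and let the growth continue indefinitely. Call the pair $(i,j)$ \emph{critical} if $p^{1/16}\le\sigma_{ij}\le p^{-1/16}$.

\emph{Step 1: a martingale.} Let $I$ be a nonempty set of indices and let $z>\max_{i\in I}x_i$. Denote by $K_I(z)$ the number of elements with label less than $z$ that are $\succeq x_i$ for some $i\in I$. Set
\[
b_I(z)=q^{-K_I(z)}-1,\qquad Y_I(z)=q^zb_I(z).
\]
Let $\mathcal F_z$ be the history before the birth of $z$. Given $\mathcal F_z$, the count $K_I$ increases by one with probability $1-q^{K_I(z)}$. Hence $b_I(z+1)$ has conditional mean $b_I(z)/q$ and conditional variance $(p/q)^2b_I(z)$. So $Y_I$ is a martingale, and its increment at $z$ has conditional variance $p^2q^zY_I(z)$. Summing, for $z'\ge z$,
\begin{equation}\label{var}
\E\big[(Y_I(z')-Y_I(z))^2\mid\mathcal F_z\big]\le p\,q^zY_I(z).
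\end{equation}
For $I=\{i\}$, the initial value is $Y_i(x_i+1)=pq^{x_i}$.

Let $h=\lceil\log(1/p)/4\lambda\rceil$, so that $qp^{1/4}\le q^h\le p^{1/4}$. Define
\[
U_i=\{w\succeq x_i:w\le x_i+h\},\qquad a_i=\frac{Y_i(x_i+1+h)}{pq^{x_i}} .
\]
Then $a_i$ is a function of $|U_i|$. We have $\E a_i=1$, and (\ref{var}) gives $\E a_i^2\le2$.

\emph{Step 2: each $a_i$ is nearly exponential.} Write $K=|U_i|$ and $b=q^{-K}-1$, so that $a_i=q^{h+1}b/p$. The inequalities $b\ge Kp/q$, $\lambda K=\log(1+b)\ge b-b^2/2$ and $p\le\lambda\le p/q$ give
\[
0\le a_i-q^hK\le p\,q^{-h}a_i^2 .
\]
The chain $K_i$ stays at the value $k$ for $\lceil\omega_k/k\lambda\rceil$ steps, where the $\omega_k$ are independent exponentials. Thus $K\le V$, where $V$ is the value at time $\lambda h$ of the Yule process with holding times $\omega_k/k$. The variable $V$ is geometric with mean $q^{-h}$.

Both $a_i$ and $q^hV$ have mean 1 and dominate $q^hK$. Therefore
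\[
\E|a_i-q^hV|\le2\,\E(a_i-q^hK)=O(p^{3/4}).
\]
Finally, $V$ can be written as $\lceil A/\mu\rceil$, with $A$ exponential and $\mu=-\log(1-q^h)$. So there is a coupling with $\E|a_i-A|=O(p^{1/4})$.

\emph{Step 3: the $a_i$ are nearly independent.} Suppose that $x<x'$ have a common upper bound with label at most $z$, and let $w$ be the one with least label. Either $w=x'$, or there are paths from $x$ and $x'$ to $w$ with no bond in common. The probability of such an upper bound is therefore at most
\begin{equation}\label{meet}
\sigma(x,x')+\sum_{x'<w\le z}\sigma(x,w)\sigma(x',w)\le2p\,q^{-2(z-x)}\qquad(z\ge x').
\end{equation}
In particular, the $U_i$ are pairwise disjoint with probability $1-O(p^{1/2})$.

For a fixed set $U$, the event $U_i=U$ depends only on the bonds whose lower end lies in $U$. So on disjoint configurations, the joint law of $(U_1,\dots,U_m)$ agrees with the product of its marginals. The two laws are thus within $O(p^{1/2})$ in total variation.

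\emph{Step 4: the later growth is nearly deterministic.} Fix $j$ and a nonempty set $I$ such that $(i,j)$ is critical for every $i\in I$. We claim that
\begin{equation}\label{add}
\E\min\Big(1,\ \Big|b_I(x_j)-\sum_{i\in I}\sigma_{ij}a_i\Big|\Big)=O(p^{1/16}).
\end{equation}
Let $z=\max_{i\in I}x_i+1+h$. By criticality, $q^{x_i-z}=O(p^{-3/8})$ for $i\in I$, and $z<x_j$. Rescale the martingales by putting $\beta=q^{-x_j}Y$. Then
\[
\beta_I(x_j)=b_I(x_j),\qquad\beta_i(x_i+1+h)=\sigma_{ij}a_i,\qquad\E\beta_i=\sigma_{ij}\le p^{-1/16}.
\]
If $w\ge x_i+1+h$ for some $i\in I$, then $pq^{w-x_j}\le\sigma_{ij}q^h\le p^{3/16}$. By (\ref{var}), the conditional mean square change of any of these martingales after such a time $w$ is at most $p^{3/16}\beta(w)$. In particular,
\[
\E|\beta_i(z)-\sigma_{ij}a_i|\le p^{1/16}\qquad(i\in I).
\]

Let $G\in\mathcal F_z$ be the event that no two of the $x_i$, $i\in I$, have a common upper bound with label less than $z$, and that $b_i(z)\le p^{1/2}$ for all $i\in I$. By (\ref{meet}), the first condition fails with probability $O(p^{1/4})$. Since $\E b_i(z)=O(p^{5/8})$, the second fails with probability $O(p^{1/8})$.

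On $G$ we have $1+b_I(z)=\prod_{i\in I}(1+b_i(z))$, and so
\[
\beta_I(z)=\big(1+O(p^{1/2})\big)\sum_{i\in I}\beta_i(z).
\]
It follows that
\[
\E\Big[\mathbf 1_G\Big|\beta_I(z)-\sum_{i\in I}\beta_i(z)\Big|\Big]=O(p^{7/16}),\qquad
\E\big[\mathbf 1_G|\beta_I(x_j)-\beta_I(z)|\big]=O(p^{1/16}).
\]
Combining these estimates proves (\ref{add}).

\emph{Step 5: the critical pairs.} Let $\mathcal E$ be any set of critical pairs, and put $I_j=\{i:(i,j)\in\mathcal E\}$. Let $D'_j$ be a copy of $D_{x_j}$, these copies being independent of each other and of the causet. Besides ordinary paths from $x_i$ to $x_j$, consider modified paths, whose last bond is supplied by $D'_j$ instead of $D_{x_j}$.

Call a path \emph{clean} if it has no marked interior element. The array that records clean ordinary connections has the same law as the array that records clean modified connections. This is because, apart from their last bonds, clean paths use only the sets $D_w$ with $w$ unmarked. For a critical pair, the expected number of unclean paths of either type is at most
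\[
\sum_{i<k<j}\sigma_{ik}\sigma_{kj}\le mp\,\sigma_{ij}=O(p^{15/16}).
\]
Given the causet, there is no modified path for any pair in $\mathcal E$ with probability $\prod_jq^{K_{I_j}(x_j)}$, an empty $I_j$ contributing the factor 1. Using (\ref{add}), and then Steps 2 and 3, we find
\begin{align*}
\Prob\big(x_i\not\prec x_j\text{ for all }(i,j)\in\mathcal E\big)
&=\E\prod_j\frac1{1+b_{I_j}(x_j)}+O(p^{15/16})\\
&=\E\prod_j\frac1{1+\sum_{i\in I_j}\sigma_{ij}A_i}+O(p^{1/16}).
\end{align*}
The last expectation is the probability that $\sigma_{ij}A_iB_j\le E_{ij}$ for all $(i,j)\in\mathcal E$, as one sees by integrating out first the $E_{ij}$ and then the $B_j$. By inclusion and exclusion, the two arrays in the theorem, restricted to the critical pairs, are within $O(p^{1/16})$ in total variation.

\emph{Step 6: the other pairs.} If $\sigma_{ij}<p^{1/16}$, the pair is related with probability at most $\sigma_{ij}$ in either model.

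If $\sigma_{ij}>p^{-1/16}$, it is unrelated in the exponential model with probability
\[
\E(1+\sigma_{ij}A_i)^{-1}=O\big(p^{1/16}\log(1/p)\big).
\]
In the causet, $\Prob(x_i\not\prec y)=\E q^{K_i(y)}$ is nonincreasing in $y$. Applying Step 5 to $x_i$ and the last $y$ that is critical for it gives the same bound. Since $p^{1/16}\log(1/p)=O(p^{1/17})$, the theorem follows.
\end{proof}

\subsection{Flow of the coarse-grained probabilities}\label{flow}

Put
\[
c_N=\frac{\log(1/p)}{\lambda N},\qquad\varepsilon=\frac1{\lambda N},
\]
and follow a trajectory with $p\to0$ and $c_N\to c\in(0,1)$. Then $\varepsilon\sim c/\log N$ and $p=N^{-1+o(1)}$.

Sample the labels as $\lfloor Nu_i\rfloor$, with the $u_i$ independent and uniform on $(0,1)$. Coincident labels have probability $O(1/N)$. Ignoring the rounding changes probabilities by $O(p)$, because $\log E_{ij}$ has a bounded density. By Theorem~\ref{joint}, the coarse-grained causet is therefore described, up to total variation $O(p^{1/17})$, by the rule
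\begin{equation}\label{rule}
i\prec j\quad\Longleftrightarrow\quad u_j-u_i>c_N+\varepsilon X_{ij},
\qquad X_{ij}=\log\frac{E_{ij}}{A_iB_j}.
\end{equation}
We may apply the rule to all ordered pairs $i\ne j$, since $c_N+\varepsilon X_{ij}<0$ has probability at most $p$. Setting $\varepsilon=0$ gives the limiting semiorder, so the whole logarithmic correction is carried by the $X_{ij}$. Each of them has mean $\gamma$ (Euler's constant) and $r$th cumulant $(2+(-1)^r)(r-1)!\,\zeta(r)$ for $r\ge2$.

\emph{Chains.} The abundance of $k$-chains is $k!$ times the probability that $1\prec2\prec\dots\prec k$. The variables $X_{i,i+1}$ are independent, and integration over the $u_i$ yields
\begin{equation}\label{chains}
f_k(k\text{-chain})=\E\Big(1-(k-1)c_N-\varepsilon\sum_{i=1}^{k-1}X_{i,i+1}\Big)_+^k+O(p^{1/17}).
\end{equation}
The $X_{ij}$ have exponential tails. So if $(k-1)c<1$, the positive part can be dropped at the cost of an error $O(N^{-\eta})$, for some $\eta=\eta(c,k)>0$. The expansion in $\varepsilon$ then terminates at order $k$. For instance, the mean ordering fraction is
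\[
f_2(2\text{-chain})=(1-c_N-\gamma\varepsilon)^2+\frac{\pi^2}2\,\varepsilon^2+O(N^{-\eta}).
\]

It is instructive to evaluate these polynomials at $N=4096$ and $p=0.01155$, the parameters of the histograms in \cite{RS2}. There $c_N\approx0.09375$ and $\varepsilon\approx0.02102$.
\begin{center}
\begin{tabular}{lccc}
 & 2-chain & 3-chain & 4-chain\\ \hline
Semiorder limit with $c=c_N$ & 0.821 & 0.536 & 0.267\\
Polynomial from (\ref{chains}) & 0.802 & 0.500 & 0.235\\
Reported in \cite{RS2} & 0.802 & 0.5 & 0.234
\end{tabular}
\end{center}
This is only an illustration, since the proved error bound is not small at this value of $p$.

\emph{The causet $\twotwo$.} We can also see how a forbidden suborder dies out. The conditions $1\prec3$, $2\prec4$, $1\not\prec4$ and $2\not\prec3$ force a copy of $\twotwo$, and $f_4(\twotwo)$ is 12 times their probability. Under (\ref{rule}) they are four linear inequalities whose slacks add up to $\varepsilon T$, where
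\[
T=\log\frac{E_{14}E_{23}}{E_{13}E_{24}} .
\]
For fixed $u_1$, they confine $(u_2,u_3,u_4)$ to a simplex of volume $(\varepsilon T_+)^3/6$. This simplex lies within $O(\varepsilon\max|X_{ij}|)$ of $(u_1,u_1+c_N,u_1+c_N)$. By dominated convergence, the probability is asymptotic to $(1-c)\varepsilon^3\,\E T_+^3/6$.

A ratio of independent exponentials has density $(1+v)^{-2}$. Hence for $t>0$,
\[
\Prob(T>t)=\int_0^\infty\frac{v\,dv}{(1+v)^2(v+e^t)}=\sum_{n\ge1}(nt-1)e^{-nt},
\]
and $\E T_+^3=3\int_0^\infty t^2\,\Prob(T>t)\,dt=12\zeta(3)$. We conclude that
\[
f_4(\twotwo)\sim\frac{24\,\zeta(3)\,(1-c)\,c^3}{(\log N)^3}.
\]

\subsection{The distance from a semiorder}\label{sharp}

It remains to show that Theorem~\ref{rate} is sharp. Stay on the same trajectory, and put $n=\lfloor1/p\rfloor$ and $n_0=\lfloor\log(1/p)/\lambda\rfloor$. Consider the quadruples $x_1<x_2<x_3<x_4<N$ for which
\[
x_2-x_1,\qquad x_3-x_1-n_0,\qquad x_4-x_1-n_0
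\]
all lie in $[1,n]$. Since $c<1$, there are at least a constant times $Nn^3$ of them.

For each such quadruple, $\sigma_{13},\sigma_{14},\sigma_{23},\sigma_{24}$ lie between two positive constants. By Theorem~\ref{joint}, it forms a copy of $\twotwo$ with probability bounded away from zero. Any semiorder must differ from $C_N$ on a pair in every such copy, and each pair belongs to only $O(n^2)$ of the quadruples. As $n/N\sim c/\log N$, there is a constant $c'>0$ such that, for large $N$,
\[
\E\min_{S\text{ a semiorder}}\dist(C_N,S)\ge\frac{c'}{\log N}.
\]

\section{Concluding Comments}

Classical sequential growth has infinitely many couplings. In the continuum limit they enter only through a monotone function $g$, the mean number of elements selected at a birth measured in units of $\log N$. Monotonicity is the only constraint on $g$. Percolation is the case of linear $g$, and a dynamics with fixed couplings that has a limit gives constant $g$.

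The convergence is logarithmic, and for percolation (\ref{rule}) describes it up to a power of $N$. The variables $A_i$ record the random early growth of the future of an element, the $B_j$ play the corresponding role for its past, and the $E_{ij}$ account for the chance that the two meet. The last of these is what keeps the causet from being a semiorder at finite $N$.

Two matters are left open here. Like \cite{RS2} and \cite{BG}, we have truncated the growth by labels, and we have not classified the limits of regions selected in a label-invariant way. Also, we have not proved a central limit theorem for the abundances, whose histograms in \cite{RS2} appear Gaussian.

\end{document}
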